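\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\allowdisplaybreaks

\title{$N$-Bright-Dark Solitons of the Semi-Discrete Vector Nonlinear Schr\"odinger Equation on Finite-Gap Backgrounds\\ and Their Nonsingularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
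An $N$-bright-dark soliton solution of the integrable semi-discrete vector NLS equation is constructed on finite-gap backgrounds with any number of phases, for any number of components and any signs of the nonlinearity. It is a sum of Prym theta functions with Pfaffian coefficients, and it contains the solution of Feng and Ohta in genus zero. The solution is always nonsingular in the focusing case. In the defocusing case, on a background of norm less than one, it is nonsingular for all phase constants if and only if each of its solitons is. For mixed signs, the positivity condition that guarantees nonsingularity in the continuum is shown to be insufficient on the lattice. On plane waves, the exact two-soliton threshold is found, and the signs for which positivity suffices are determined for two and three components. The asymptotic behavior is given for every $N$.

\medskip\noindent
\emph{Key words:} bright-dark soliton; semi-discrete vector NLS equation; Pfaffian; Prym theta function; nonsingularity

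\noindent\emph{Mathematics Subject Classification:} 37K60; 35Q55; 14H70
\end{abstract}

\section{Introduction}

The vector nonlinear Schr\"odinger (NLS) equation
\begin{gather*}
\ii q^{(j)}_t=q^{(j)}_{xx}+2\Big(\sum_{\mu=1}^M\sigma_\mu|q^{(\mu)}|^2\Big)q^{(j)},\qquad \sigma_\mu=\pm1,
\end{gather*}
governs the envelopes of $M$ interacting wave trains. Its integrability goes back to Zakharov and Shabat \cite{ZS} and Manakov \cite{Manakov}. Krichever \cite{Krichever} and Dubrovin, Malanyuk, Krichever and Makhankov \cite{DMKM} treated it as a linear Schr\"odinger equation with a self-consistent potential. This gives soliton and finite-gap solutions for all signs, together with a positivity condition that makes the solitons nonsingular.

For $M=1$ an integrable lattice version was found by Ablowitz and Ladik \cite{AL}, and its finite-gap solutions were described by Miller, Ercolani, Krichever and Levermore \cite{MEKL}. The subject of this paper is the vector lattice
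\begin{gather}\label{eq}
\ii q^{(j)}_{n,t}=\Big(1+\sum_{\mu=1}^M\sigma_\mu|q_n^{(\mu)}|^2\Big)\big(q^{(j)}_{n+1}+q^{(j)}_{n-1}\big),\qquad j=1,\dots,M .
\end{gather}
With vanishing boundary conditions it has been solved by inverse scattering \cite{APT,TUW}, and the collisions of its solitons and breathers were analysed in \cite{COP,LCP}. Ohta \cite{Ohta00,Ohta09} expressed its bright and its dark solitons by Pfaffians. Adler and Postnikov \cite{AP} found a Darboux transformation and its superposition principle for the equivalent vector modified Volterra lattice. Feng and Ohta \cite{FO} then obtained the $N$-bright-dark soliton solution on a plane wave for all signs. More recently, Coppini and Prinari \cite{CP} constructed dark-bright solitons, breathers and rogue waves of the two-component defocusing equation, again on plane waves. Tau functions of KP and BKP type on elliptic backgrounds have been studied by Shi and Feng \cite{SF1,SF2}.

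Two parts of the continuous theory appear to be missing for \eqref{eq}. The bright-dark solitons have not been constructed on finite-gap backgrounds. Even on a plane wave, it has not been decided when the $N$-soliton solution is free of poles. Both problems are addressed here. Theorem~\ref{main} extends the solution of \cite{FO} from the Riemann sphere to curves of arbitrary even genus, and Theorem~\ref{reg} gives nonsingularity criteria for every $N$. For mixed signs the answer differs from the continuous one: two solitons that are regular both before and after a collision can produce a pole during it.

The construction combines several known ideas. The use of a meromorphic function on the spectral curve to impose self-consistency is taken from \cite{DMKM,Krichever}. Curves with an involution and their Prym theta functions enter as in the BKP hierarchy \cite{DJKM} and in the Toda lattice of type B of Krichever and Zabrodin \cite{KZ}, to which the linear problem \eqref{lin} below belongs. The solitons are added by a Pfaffian Moutard transformation \cite{AN,NS}, constrained by a Sylvester equation in the spirit of \cite{DMH}.

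Section~\ref{s2} contains the general solution and its proof. Nonsingularity is studied in Section~\ref{s3}. Section~\ref{s4} treats one and two solitons and the equations with two and three components, and Section~\ref{s5} lists what remains open. Appendix~\ref{appA} gives the asymptotic analysis, and Appendix~\ref{appB} shows that the required backgrounds exist.

\section{General bright-dark soliton solution on a finite-gap background}\label{s2}

Let the first $m\ge1$ components be bright and the remaining $L=M-m$ be dark. Put $q_n^{(j)}=\ii^nu_n^{(j)}$ and $U_n=(u_n,\bar u_n)\in\C^{2M}$, and introduce the symmetric bilinear form
\[
\langle (x,\tilde x),(y,\tilde y)\rangle=\frac12\sum_{\mu=1}^M\sigma_\mu\big(x^{(\mu)}\tilde y^{(\mu)}+\tilde x^{(\mu)}y^{(\mu)}\big).
\]
Vectors of the form $(x,\bar x)$ are called real. Equation \eqref{eq} says that every component of $U_n$ solves
\begin{gather}\label{lin}
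\partial_t\psi_n=v_n(\psi_{n+1}-\psi_{n-1}),\qquad v_n=1+\langle U_n,U_n\rangle .
\end{gather}

\subsection{The background and the solution}

The background is specified by data subject to four conditions. The first two are as follows.
\begin{itemize}
\item[(D1)] $\Gamma$ is a compact Riemann surface of genus $2d$, $d\ge 0$. It has a holomorphic involution $\iota$ with exactly two fixed points $O_\pm$, and an antiholomorphic involution $P\mapsto\bar P$ that commutes with $\iota$ and fixes $O_\pm$.
\item[(D2)] $E$ is a meromorphic function with $E(\iota P)=E(P)$, $E(\bar P)=\overline{E(P)}$ and $E(O_\pm)=\pm2$. It has $2L+2$ poles, all simple: $P_\infty$, $P_0=\iota P_\infty$, and $Q_l$, $\iota Q_l=\bar Q_l$ for $l=1,\dots,L$. The point $P_\infty$ lies on the real oval through $O_+$.
\end{itemize}
Choose canonical cycles with $\iota\mathsf a_j=\mathsf a_{j+d}$ and $\iota\mathsf b_j=\mathsf b_{j+d}$ for $j\le d$. All integrals are taken in $\Gamma$ cut along these cycles. Let $w_1,\dots,w_d$ be the $\iota$-odd holomorphic differentials with $\oint_{\mathsf a_k}w_j=\delta_{jk}$, and set
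\[
\Pi_{jk}=\oint_{\mathsf b_k}w_j,\qquad \cA(P)=\int_{O_+}^Pw,\qquad \theta(Z)=\sum_{k\in\mathbb Z^d}e^{\pi\ii k\cdot\Pi k+2\pi\ii k\cdot Z}.
\]

We use the following classical facts; see \cite[Chapter V]{Fay} and \cite{Taimanov}. The Prym variety $\C^d/(\mathbb Z^d+\Pi\mathbb Z^d)$ is mapped isomorphically, $Z\mapsto\cL_Z$, onto the set of divisor classes with $\cL+\iota\cL=K_\Gamma+O_++O_-$, where $K_\Gamma$ is the canonical class. One has $\cL_{Z+\cA(P)}=\cL_Z+\iota P-P$, and $\theta(Z)=0$ if and only if $\cL_Z-O_+$ is effective. If $\theta(Z)\ne0$, then $\cL_Z$ contains exactly one effective divisor $D_Z$, which is the zero divisor of $\theta(Z+\cA(P))$. In that case let $\omega_Z$ be the differential with divisor $D_Z+\iota D_Z-O_+-O_-$ and residues $\pm1$ at $O_\pm$. It is unique, hence $\iota$-invariant.

Let $\T_0$ be the closure of the subgroup of the Prym variety generated by all $\cA(P)+\cA(\bar P)$. It is a connected real torus. The other two conditions concern a vector $Z_*\in\C^d$.
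\begin{itemize}
\item[(D3)] $\theta(Z_*)\ne0$, and $D=D_{Z_*}$ satisfies $\bar D=D$ and contains no pole of $E$. For $\omega=\omega_{Z_*}$ the residues of $E\omega$ at the $Q_l$ are then real and nonzero. We require that they have the signs of the dark components, and write $\res_{Q_l}E\omega=2\sigma_{m+l}\rho_l^2$ with $\rho_l>0$.
\item[(D4)] $\theta$ has no zero on $\T=Z_*+\T_0$.
\end{itemize}
Condition (D4) makes the background nonsingular. By Appendix~\ref{appB} it is automatic when the dark components are focusing, and data satisfying (D1)--(D4) exist for every $d$, every $L\ge1$ and all signs.

Let $\nu_Q$ and $\nu$ be the odd differentials with zero $\mathsf a$-periods and the following singularities. The first has simple poles at $Q$ and $\iota Q$ with residues $1$ and $-1$. The second has poles only at $P_\infty$ and $P_0$, and $\nu-dE$ is holomorphic at $P_\infty$. The $\mathsf b_j$-period of $\nu_Q$ is $2\pi\ii\cA_j(Q)$. That of $\nu$ is $2\pi\ii V_j$, where $V=-d\cA/d(E^{-1})$ at $P_\infty$. Define
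\begin{gather*}
e(Q,P)=\exp\int_{O_+}^P\nu_Q,\qquad Z_n=Z_*+n\cA(P_0)+tV,\\
\varphi_n(P)=e(P_0,P)^n\exp\Big(t\int_{O_+}^P\nu\Big)\frac{\theta(Z_*)}{\theta(Z_*+\cA(P))}.
\end{gather*}
As $P$ runs along the real oval from $O_+$, the path $2\cA(P)$ stays in $\T_0$, so its lift stays in the Lie algebra of $\T_0$. Hence $\cA(P)\in\T_0$ for these $P$, and $Z_n\in\T$ for all $n$ and all real $t$.

The solitons are indexed by the ordered set $\cI=\{1,\bar1,\dots,N,\bar N\}$, with $\bar{\bar k}=k$. Choose points $P_k\notin D+\iota D$ with $P_{\bar k}=\bar P_k$, such that the $2N$ numbers $E_k=E(P_k)$ are finite and distinct. Choose complex numbers $\alpha_k^{(\mu)}$, equal to zero for $\mu>m$, such that
\[
\alpha_k=\Big(\alpha_k^{(\mu)},\overline{\alpha_{\bar k}^{(\mu)}}\Big)_{\mu=1}^M\ne0,\qquad \langle\alpha_k,\alpha_k\rangle=0\qquad(k\in\cI).
\]
The last condition holds, for example, if
\begin{gather}\label{fund}
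\alpha_{\bar j}^{(\mu)}=0\qquad\text{for } j=1,\dots,N \text{ and all }\mu .
\end{gather}
Let $B$ be the skew-symmetric matrix with
\begin{gather}\label{B}
B_{jk}=\frac{2\langle\alpha_j,\alpha_k\rangle}{E_j-E_k},\qquad j\ne k .
\end{gather}
For $I\subset\cI$ of even size, let $B_I$ be the Pfaffian of $(B_{jk})_{j,k\in I}$, with $B_\varnothing=1$. For $I$ of odd size, let $B_I^{(\mu)}$ be the Pfaffian of this matrix bordered by the first row $(0,\alpha_k^{(\mu)})_{k\in I}$. Finally put
\[
\cA_I=\sum_{k\in I}\cA(P_k),\qquad \Delta_I=\prod_{k\in I}\varphi_n(P_k)\prod_{j,k\in I,\ j<k}e(P_j,P_k).
\]

\begin{Theorem}\label{main}
Let
\begin{gather*}
f_n=\sum_{|I|\ \mathrm{even}}B_I\Delta_I\,\theta(Z_n+\cA_I),\qquad
g_n^{(\mu)}=\sum_{|I|\ \mathrm{odd}}B^{(\mu)}_I\Delta_I\,\theta(Z_n+\cA_I),\\
h_n^{(l)}=\sum_{|I|\ \mathrm{even}}B_I\Delta_I\,\theta\big(Z_n+\cA_I+\cA(Q_l)\big)\prod_{k\in I}e(Q_l,P_k).
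\end{gather*}
Away from the zeros of $f$, equation \eqref{eq} is solved by
\begin{gather}\label{sol}
q_n^{(\mu)}=\ii^n\frac{g_n^{(\mu)}}{f_n}\quad(\mu\le m),\qquad q_n^{(m+l)}=\ii^n\rho_l\varphi_n(Q_l)\frac{h_n^{(l)}}{f_n}\quad(l\le L).
\end{gather}
The function $\tau_n=f_n/\theta(Z_n)$ is real. If $v_n$ denotes the coefficient in \eqref{lin} for the background $N=0$, then $v_n\neq0$ and
\begin{gather}\label{bil}
1+\sum_{\mu=1}^M\sigma_\mu|q_n^{(\mu)}|^2=v_n\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}.
\end{gather}
\end{Theorem}

For $d=0$ take the $z$-sphere with $\iota z=1/z$, $O_\pm=\pm1$, $P_\infty=\infty$, $P_k=p_k$ and $Q_l=a_l$, where $|a_l|=1$. Then $\theta=1$, $\omega=2dz/(z^2-1)$, $v_n=s:=1+\sum_l\sigma_{m+l}\rho_l^2$, and
\begin{gather}\label{g0}
e(p,z)=\frac{p-z}{pz-1},\qquad \varphi_n(z)=z^ne^{s(z-1/z)t},\qquad
E=s\lambda-\sum_{l=1}^L\sigma_{m+l}\rho_l^2\frac{4-\gamma_l\lambda}{\lambda-\gamma_l},
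\end{gather}
where $\lambda=z+1/z$ and $\gamma_l=a_l+\bar a_l$. By continuity the theorem also holds when some $\gamma_l$ coincide or equal $\pm2$. Under \eqref{fund}, $B_{j\bar k}$ is the coefficient $b_{j,k+N}$ of \cite[Theorem 2.1]{FO}, and we recover the solution of that paper, up to its sign conventions. Polarizations that violate \eqref{fund} include the analogues of the fundamental breathers known on the zero background \cite{COP,LCP}.

\subsection{Proof of the theorem}

A \emph{potential} of two solutions $\phi,\psi$ of \eqref{lin} is a function $w_n(t)$ with
\begin{gather}\label{pot}
w_{n+1}-w_n=\phi_{n+1}\psi_n-\phi_n\psi_{n+1},\qquad \partial_tw_n=v_n(\phi_{n+1}\psi_{n-1}-\phi_{n-1}\psi_{n+1}).
\end{gather}
The first lemma holds on an arbitrary background. In it we omit the index $n$ and write $\pm$ for $n\pm1$.

\begin{Lemma}\label{mout}
Let $U\in\C^{2M}$ satisfy \eqref{lin}, and let $\Phi$ be a column of an even number of solutions of the same linear equation. Let $S$ be a skew-symmetric matrix whose entry $S_{jk}$ is a potential of $\Phi_j,\Phi_k$. Let $W_j\in\C^{2M}$ be a potential of $\Phi_j,U$. Suppose that, for some constants $E_j$,
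\begin{gather}
E_j\Phi_j=v(\Phi_{j,+}+\Phi_{j,-})+2\langle W_j,U\rangle,\label{ca}\\
(E_j-E_k)S_{jk}=v(\Phi_{j,+}\Phi_{k,-}+\Phi_{j,-}\Phi_{k,+})-2\Phi_j\Phi_k-2\langle W_j,W_k\rangle .\label{cb}
\end{gather}
Then, away from the zeros of $\tau=\Pf S$, the vector $\hat U=U-\Phi^TS^{-1}W$ satisfies \eqref{lin} with the coefficient $1+\langle\hat U,\hat U\rangle=v\tau_+\tau_-/\tau^2$.
\end{Lemma}

\begin{proof}
Put $x=\Phi^TS^{-1}$ and $y_\pm=\Phi_\pm^TS^{-1}$, so that $x\Phi=y_\pm\Phi_\pm=0$. Since $S_\pm=S+\Phi_\pm\Phi^T-\Phi\Phi_\pm^T$, we have
\[
r_\pm:=\tau_\pm/\tau=1+x\Phi_\pm=1-y_\pm\Phi,\qquad \Phi_\pm^TS_\pm^{-1}=y_\pm/r_\pm .
\]
Using $W_\pm=W+\Phi_\pm U-\Phi U_\pm$, we find $r_\pm\hat U_\pm=U_\pm-y_\pm W$. The second equation in \eqref{pot} gives
\[
\partial_tx=v(r_-y_+-r_+y_-),\qquad x\,\partial_tW=v\big((r_+-1)U_--(r_--1)U_+\big).
\]
Therefore
\[
\partial_t\hat U=v\big(r_-(U_+-y_+W)-r_+(U_--y_-W)\big)=vr_+r_-(\hat U_+-\hat U_-).
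\]
Now multiply \eqref{cb} by $x_jx_k/2$ and sum. The left side becomes $-\sum_jx_jE_j\Phi_j$, so \eqref{ca} yields
\[
-v(r_++r_--2)-2\langle xW,U\rangle=v(r_+-1)(r_--1)-\langle xW,xW\rangle .
\]
With $v=1+\langle U,U\rangle$ this is $vr_+r_-=1+\langle\hat U,\hat U\rangle$.
\end{proof}

We build $\Phi$, $S$ and $W$ from the Baker--Akhiezer function
\[
\psi_n(P)=\varphi_n(P)\frac{\theta(Z_n+\cA(P))}{\theta(Z_n)} .
\]
It is single-valued, $\psi_n(O_+)=1$, and away from $P_\infty$, $P_0$ its divisor is $D_{Z_n}-D$. Moreover
\begin{gather}\label{ess}
\psi_n=E^{\pm n}e^{\pm tE}\big(\chi_n^\pm+O(E^{-1})\big),
\end{gather}
with the upper sign at $P_\infty$ and the lower sign at $P_0$. By (D4), $\chi_n^\pm\ne0$.

Say that $F$ is \emph{of type $n$} if it has expansions of the form \eqref{ess} and is otherwise meromorphic with poles bounded by $D$. Then $F/\psi_n$ has poles bounded by $D_{Z_n}$ and is constant. Thus
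\begin{gather}\label{uniq}
F=F(O_+)\psi_n\qquad\text{for every $F$ of type $n$.}
\end{gather}
Let $Q$ lie outside $D+\iota D$ and differ from $O_\pm$, $P_0$, $P_\infty$. By the Riemann--Roch theorem there is a unique function $\Omega_n(Q,P)$ of $P$ that is of type $n$ apart from a simple pole at $\iota Q$, and satisfies
\[
\Omega_n(Q,O_+)=\psi_n(Q),\qquad \res_{P=\iota Q}\Omega_n(Q,P)\,\omega=-2 .
\]
Uniqueness gives $\psi_n(\bar P)=\overline{\psi_n(P)}$ and $\Omega_n(\bar Q,\bar P)=\overline{\Omega_n(Q,P)}$.

\begin{Lemma}\label{BA}
Let $U_n$ and $W_k$ have zero bright components, and let their components with index $m+l$ be
\[
\rho_l\big(\psi_n(Q_l),\psi_n(\iota Q_l)\big)\qquad\text{and}\qquad\rho_l\big(\Omega_n(P_k,Q_l),\Omega_n(P_k,\iota Q_l)\big),
\]
respectively. Then $U_n$ is real, $v_n\ne0$, and the hypotheses of Lemma~\ref{mout} hold with $\Phi_k=\psi_n(P_k)$ and $S_{jk}=A_{jk}:=\Omega_n(P_j,P_k)$.
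\end{Lemma}

\begin{proof}
Write $[F,G]=F(P)G(\iota P)\,\omega$. The exponentials cancel in each such product below, so its residues add up to zero.

For $[\psi_n,\psi_n]$ this gives $\psi_n(O_-)^2=1$. For $[\psi_{n+1},\psi_n]$ it gives
\[
1-\psi_{n+1}(O_-)\psi_n(O_-)+\chi^+_{n+1}\chi^-_n\res_{P_\infty}E\omega=0 .
\]
The last term is nonzero, so it equals $-2$. Since $\psi_0=1$ at $t=0$, it follows that $\psi_n(O_-)=(-1)^n$. We may also define $v_n=\chi_n^+/\chi_{n+1}^+=\chi_n^-/\chi_{n-1}^-$. The function $\partial_t\psi_n-v_n(\psi_{n+1}-\psi_{n-1})$ is then of type $n$ and vanishes at $O_+$, so it is zero.

The differential $E[\psi_n,\psi_n]=E\omega_{Z_n}$ has residue $2$ at each of $O_\pm$ and residue $-2v_n$ at each of $P_\infty$, $P_0$. Its residues at the points $Q_l$, $\iota Q_l$ add up to $4\langle U_n,U_n\rangle$. Hence $v_n=1+\langle U_n,U_n\rangle$.

Next, $[\Omega_n(Q,\cdot),\psi_n]$ gives $\Omega_n(Q,O_-)=-(-1)^n\psi_n(Q)$. Then $[\Omega_n(Q,\cdot),\Omega_n(Q',\cdot)]$ gives $\Omega_n(Q,Q')=-\Omega_n(Q',Q)$. The difference $\Omega_{n+1}(Q,\cdot)-\Omega_n(Q,\cdot)$ has no pole at $\iota Q$, so by \eqref{uniq} it is a combination of $\psi_{n+1}$ and $\psi_n$. Its values at $O_\pm$ fix the coefficients:
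\[
\Omega_{n+1}(Q,P)-\Omega_n(Q,P)=\psi_{n+1}(Q)\psi_n(P)-\psi_n(Q)\psi_{n+1}(P).
\]
The leading terms of this identity show that
\begin{gather}\label{lead}
\frac{\Omega_n(Q,P)}{\psi_n(P)}\to-\psi_{n-1}(Q)\quad(P\to P_\infty),\qquad
\frac{\Omega_n(Q,P)}{\psi_n(P)}\to-\psi_{n+1}(Q)\quad(P\to P_0).
\end{gather}
Consequently
\[
\partial_t\Omega_n(Q,P)-v_n\big(\psi_{n+1}(Q)\psi_{n-1}(P)-\psi_{n-1}(Q)\psi_{n+1}(P)\big)
\]
is of type $n$. It vanishes at $O_+$, hence identically. So $\Omega(Q,P)$ is a potential of $\psi(Q),\psi(P)$.

Finally, by \eqref{lead}, the residues of $E[\Omega_n(P_j,\cdot),\psi_n]$ and of $E[\Omega_n(P_j,\cdot),\Omega_n(P_k,\cdot)]$ add up to
\begin{gather*}
0-2E_j\Phi_j+2v(\Phi_{j,+}+\Phi_{j,-})+4\langle W_j,U\rangle,\\
4\Phi_j\Phi_k+2(E_j-E_k)A_{jk}-2v(\Phi_{j,+}\Phi_{k,-}+\Phi_{j,-}\Phi_{k,+})+4\langle W_j,W_k\rangle .
\end{gather*}
In each line the four terms come, in order, from $O_\pm$, from the extra poles of the kernels, from $P_\infty$ and $P_0$, and from the points $Q_l$, $\iota Q_l$. This proves \eqref{ca} and \eqref{cb}.
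\end{proof}

The next lemma is the addition formula of BKP type for Prym theta functions (cf.\ \cite{DJKM}) in our normalization.

\begin{Lemma}\label{add}
Define Pfaffian entries by $\Pf(R,R')=\Omega_n(R,R')$ and $\Pf(0,R)=\psi_n(R)$. Then $\Pf(R_1,\dots,R_r)$ for even $r$, and $\Pf(0,R_1,\dots,R_r)$ for odd $r$, are equal to
\[
\prod_k\varphi_n(R_k)\prod_{j<k}e(R_j,R_k)\,\frac{\theta\big(Z_n+\sum_k\cA(R_k)\big)}{\theta(Z_n)} .
\]
\end{Lemma}

\begin{proof}
It suffices to consider generic points. As a function of $R_r$, the Pfaffian is of type $n$ apart from simple poles at $\iota R_j$, and it vanishes at $R_j$, $j<r$. Its quotient by the displayed expression therefore has poles bounded by $D_Z$, where $Z=Z_n+\sum_{j<r}\cA(R_j)$, and is constant. At $R_r=O_+$ both expressions reduce to those for $r-1$, because $\Pf(R_j,O_+)=\psi_n(R_j)$ and $\Pf(0,O_+)=1$. The constant is $1$ by induction.
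\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Enlarge the data of Lemma~\ref{BA} to
\[
\begin{pmatrix}\Phi\\0\end{pmatrix},\qquad S=\begin{pmatrix}A&1\\-1&-B\end{pmatrix},\qquad\begin{pmatrix}W\\ \alpha\end{pmatrix},
\]
and assign the constants $E_k$ to both halves. The new entries are constant, as \eqref{pot} requires. The vectors $\alpha_k$ are orthogonal to $U$ and to every $W_j$. So \eqref{ca} and the off-diagonal blocks of \eqref{cb} hold, and the lower diagonal block of \eqref{cb} is \eqref{B} together with $\langle\alpha_k,\alpha_k\rangle=0$.

Lemma~\ref{mout} now gives a solution $\hat U$. Complex conjugation, combined with the exchange of the two halves of $\C^{2M}$, acts on the data as the permutation $k\leftrightarrow\bar k$. Hence $\hat U$ and $\Pf S$ are real.

Each component of $\hat U\Pf S$ is the Pfaffian of $S$ bordered by the two rows $(0,U,\Phi^T,0)$ and $(-U,0,-W^T,-\alpha^T)$, taken in that component. Expand these Pfaffians, and $\Pf S$ itself, along the unit blocks. Write $P_I$ for the list $(P_k)_{k\in I}$. Apart from the common factor $(-1)^N$, we obtain
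\[
\sum_{|I|\ \mathrm{even}}B_I\Pf(P_I),\qquad \sum_{|I|\ \mathrm{odd}}B_I^{(\mu)}\Pf(0,P_I),\qquad \rho_l\sum_{|I|\ \mathrm{even}}B_I\Pf(0,Q_l,P_I)
\]
for $\Pf S$, $\hat u^{(\mu)}\Pf S$ and $\hat u^{(m+l)}\Pf S$. By Lemma~\ref{add} these are $f_n$, $g_n^{(\mu)}$ and $\rho_l\varphi_n(Q_l)h_n^{(l)}$, each divided by $\theta(Z_n)$. This proves \eqref{sol} and \eqref{bil}.
\end{proof}

\section{Nonsingularity of the $N$-soliton solution}\label{s3}

We first determine the size and sign of the terms of
\[
\tau_n=\sum_{|I|\ \mathrm{even}}B_IA_I,\qquad A_I=\Delta_I\frac{\theta(Z_n+\cA_I)}{\theta(Z_n)} .
\]
Define $\kappa$ and $\eta$ by
\[
\kappa(P)n+\eta(P)t=\Re\int_{O_+}^P(n\nu_{P_0}+t\nu)+2\pi\Im(Z_n-Z_*)\cdot(\Im\Pi)^{-1}\Im\cA(P).
\]
The periods of the two terms cancel. Thus $\kappa$ and $\eta$ are single-valued odd harmonic functions, determined by their singularities $\log|E|$ and $\Re E$ at $P_\infty$. In particular they are invariant under $P\mapsto\bar P$. Put $\kappa_k=\kappa(P_k)$, $\xi_k=\kappa_kn+\eta(P_k)t$ and $\xi_I=\sum_{k\in I}\xi_k$. For $J\subset\{1,\dots,N\}$ write $\hat J=J\cup\bar J$.

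The function $|\theta(Z)|\exp(-\pi\Im Z\cdot(\Im\Pi)^{-1}\Im Z)$ is continuous on the Prym variety, and by (D4) it is bounded below on $\T$. Hence, with $C$ independent of $n$ and $t$,
\begin{gather}\label{size}
|A_I|\le Ce^{\xi_I},\qquad |A_{\hat J}|\ge C^{-1}e^{\xi_{\hat J}} .
\end{gather}

The real ratio $A_{\hat J}(n,t)/\prod_{j\in J}A_{j\bar j}(0,0)$ is positive. Indeed, regard it as a function of $P_j$, where $j=\max J$. The factor $e(P_j,\bar P_j)$ cancels, so by (D4) the ratio is continuous and nonzero on $\Gamma$ minus a finite set, which is connected. At $P_j=O_+$ it equals the ratio for $J\setminus\{j\}$, and we conclude by induction.

Introduce the Hermitian $N\times N$ matrices and real numbers
\[
K_{jk}(n,t)=-\ii A_{j\bar k},\qquad H_{jk}=\ii B_{j\bar k},\qquad \beta_J=\ii^{|J|}B_{\hat J}.
\]
We have just seen that each $K_{jj}$ has constant sign. Exchanging the labels $j$ and $\bar j$ if necessary, we arrange that $K_{jj}>0$. Then
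\begin{gather}\label{sign}
B_{\hat J}A_{\hat J}=\beta_J|A_{\hat J}| .
\end{gather}
From now on we also assume that $\kappa_j>0$ for all $j$, so that $\tau_n\to1$ as $n\to-\infty$. For $d=0$ these conventions read $|p_j|>1$ and $\Im p_j>0$. Under \eqref{fund}, $H$ is the Pick matrix
\[
H_{jk}=\frac{\ii\sum_\mu\sigma_\mu\alpha_j^{(\mu)}\overline{\alpha_k^{(\mu)}}}{E_j-\bar E_k},
\]
and the $\beta_J$ are its principal minors.

The positions and phases of the solitons are changed by $\alpha_j\to c_j\alpha_j$, $\alpha_{\bar j}\to\bar c_j\alpha_{\bar j}$ with $c\in(\C^*)^N$. We call the solution \emph{regular} if $\tau_n(t)\ne0$ for all $n\in\mathbb Z$, $t\in\mathbb R$ and all phase constants $c$. Since $\tau_n\to1$ as $c\to0$, this is equivalent to $\tau_n(t)>0$ throughout.

A zero of $\tau$ is a true singularity: either some $\tau_n$ vanishes identically, so that \eqref{sol} is undefined, or the solution has a pole. For suppose neither happens. The left side $\hat v_n$ of \eqref{bil} satisfies the linear equation
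\[
\partial_t\hat v_n=2\langle\hat U_n,\hat U_{n+1}-\hat U_{n-1}\rangle\,\hat v_n
\]
and is not identically zero, so it never vanishes. But if $n$ is the least index with $\tau_n(t_0)=0$, then $\hat v_{n-1}(t_0)=0$ by \eqref{bil}.

\begin{Theorem}\label{reg}
Suppose that $\beta_J\ne0$ for all $J$. The solution \eqref{sol} can be regular only if
\begin{gather}\label{P}
\beta_J>0\qquad\text{for all }J\subset\{1,\dots,N\}.
\end{gather}
If $\sigma_1=\dots=\sigma_m=\sigma$, then $\beta_J\neq0$ holds automatically, and \eqref{P} is equivalent to
\begin{gather}\label{P1}
\sigma\Im E_j>0,\qquad j=1,\dots,N .
\end{gather}
In the converse direction the following statements hold.
\begin{itemize}
\item[\rm(a)] If $\sigma_1=\dots=\sigma_M=1$, the solution is always regular.
\item[\rm(b)] If $\sigma_1=\dots=\sigma_M=-1$ and the background has $v_n>0$, the solution is regular if and only if \eqref{P1} holds.
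\item[\rm(c)] Let $d=0$ and $\sigma_1=\dots=\sigma_m=\sigma$, and let at most one of $\sgn s,\sigma_{m+1},\dots,\sigma_M$ equal $\sigma$. Then the solution is regular if and only if \eqref{P1} holds.
\item[\rm(d)] For arbitrary signs, the solution is regular if $H>0$ and $K(n,t)\ge0$ for all $n,t$. If $K(n,t)$ has a negative eigenvalue for some $n,t$ and two bright signs differ, there are polarizations satisfying \eqref{fund} and \eqref{P} for which the solution is not regular.
\end{itemize}
\end{Theorem}

\begin{proof}
Take $c_j=R$ for $j\in J$ and $c_j=1/R$ otherwise. As $R\to\infty$ the term $I=\hat J$ dominates $\tau_n$. By \eqref{sign}, regularity implies \eqref{P}.

Let the bright signs be equal to $\sigma$. Call $x\in\C^{\hat J}$ real if $x_{\bar k}=\bar x_k$. The kernel of $(B_{jk})_{j,k\in\hat J}$ is spanned by real vectors. For such a vector,
\[
0=\sum_{j,k}x_j(E_j-E_k)B_{jk}x_k=2\Big\langle\sum_kx_k\alpha_k,\sum_kx_k\alpha_k\Big\rangle .
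\]
The form is definite on real bright vectors, so $\sum_kx_k\alpha_k=0$. By \eqref{B}, the vector $(E_kx_k)$ is then in the kernel too. Since the $E_k$ are distinct, a nonzero kernel would contain a coordinate vector, which contradicts $\alpha_k\ne0$. Thus $\beta_J\ne0$.

To find the sign, add bright components of sign $\sigma$ until $m>N$. The nonzero isotropic bright vectors then form a connected set, so the $\alpha_j$ can be deformed until they occupy different components. There $\beta_J$ is the product of the numbers
\begin{gather}\label{b1}
\beta_{\{j\}}=\frac{1}{2\Im E_j}\sum_{\mu=1}^m\sigma_\mu\big(|\alpha_j^{(\mu)}|^2+|\alpha_{\bar j}^{(\mu)}|^2\big),\qquad j\in J.
\end{gather}
So $\beta_J$ always has the sign of $\prod_{j\in J}\sigma\Im E_j$, and \eqref{P} is equivalent to \eqref{P1}.

(a) Fix $t$ and $c$. We have $\tau_n>0$ for all sufficiently negative $n$, and $v_n\ge1$. If $\tau_{n-1}$ and $\tau_n$ are positive, then \eqref{bil} gives $\tau_{n+1}\ge\tau_n^2/(v_n\tau_{n-1})>0$.

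(b) Assume \eqref{P1}, fix $t$, and let $\mathcal S$ be the set of $c\in(\C^*)^N$ with $\tau_n>0$ for all $n$. We show that $\mathcal S$ is open, closed and nonempty.

As $n\to+\infty$ the positive term $I=\cI$ dominates, by \eqref{size} and \eqref{sign}. Hence for every compact set of phase constants there is $n_0$ with $\tau_n\ge\frac12$ for $|n|\ge n_0$. This shows that $\mathcal S$ is open.

On $\mathcal S$ the left side of \eqref{bil} is at most $1$, so
\[
\log\tau_{n+1}-2\log\tau_n+\log\tau_{n-1}\le-\log v_n .
\]
Choose $C'\ge0$ with $-\log v_n\le2C'$ for $|n|\le n_0$. Then $\log\tau_n-C'n^2$ is concave on this interval, and $\tau_n\ge\frac12e^{-C'n_0^2}$ there. This bound is uniform on the compact set, so $\mathcal S$ is closed.

Finally take $c_j=e^{-jR\kappa_j}$, which replaces $\xi_j$ by $\kappa_j(n-jR)+\eta(P_j)t$. Given $n$, choose $k\in\{1,\dots,N\}$ with $kR$ nearest to $n$, and put $J=\{1,\dots,k-1\}$. The only sets $I$ of even size that agree with $\hat J$ outside $\{k,\bar k\}$ are $\hat J$ and $\hat J\cup\{k,\bar k\}$. Their terms are positive. By \eqref{size}, their sum exceeds every other term by a factor that grows exponentially in $R$, uniformly in $n$. So $c\in\mathcal S$ for large $R$, and $\mathcal S=(\C^*)^N$.

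(c) Consider $E$ in \eqref{g0} as a real rational function of $\lambda$. For $\Im w>0$, the number of roots of $\sigma E(\lambda)=w$ in the upper half-plane does not depend on $w$. As $w\to\ii\infty$ the roots approach $\infty$ and the $\gamma_l$. The first lies in the upper half-plane exactly when $\sgn s=\sigma$, and the root near $\gamma_l$ does so exactly when $\sigma_{m+l}=\sigma$. So there is at most one such root.

Assume \eqref{P1}. Since $\lambda_j=p_j+1/p_j$ has positive imaginary part, the root exists. It defines a holomorphic self-map $\lambda(w)$ of the upper half-plane with $\lambda(\sigma E_j)=\lambda_j$. Its Herglotz representation gives $b\ge0$ and a positive measure $\varrho$ with
\[
\frac{\lambda_j-\lambda_k}{\sigma(E_j-E_k)}=b+\int_{\mathbb R}\frac{d\varrho(x)}{(x-\sigma E_j)(x-\sigma E_k)}=y_j\cdot y_k,\qquad j\ne k\in\cI .
\]
Here the $y_k$ lie in the complexification of a real Hilbert space, the product is bilinear, and $y_{\bar k}=\bar y_k$. Thus
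\[
B_{jk}=\frac{2\sigma\langle\alpha_j,\alpha_k\rangle\,(y_j\cdot y_k)}{\lambda_j-\lambda_k}.
\]
The vectors $\alpha_k\otimes y_k$ are isotropic for the product form. Their real and imaginary parts span a finite-dimensional space on which this form is positive definite. Hence $B$ is the matrix \eqref{B} of a focusing equation with more components, $L=0$ and $E=\lambda$. Our $\tau_n(t)$ is the tau function of that solution at time $st$, and it is positive by (a).

(d) The condition $H>0$ does not depend on $c$. If $\tau_n=0$, then $S$ is singular, so there is a real $x\ne0$ with $y=Ax$ and $x=By$. The vector $y$ is real as well. By skew-symmetry,
\[
\ii\sum_{j,k=1}^Nx_jK_{jk}\bar x_k=\sum_{j=1}^Nx_jy_j=-\ii\sum_{j,k=1}^Ny_jH_{jk}\bar y_k .
\]
With $K\ge0$ and $H>0$ this forces $y=0$ and then $x=0$, a contradiction.

For the second statement let $\sigma_1=1$ and $\sigma_2=-1$. Choose $x\in(\C^*)^N$ with $\sum x_jK_{jk}\bar x_k<-1$ at the given $n,t$. For $\varepsilon\ge0$ put
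\[
F_j=E_j+\varepsilon\sum_{r=1}^N\frac1{r-E_j},\qquad \alpha_j^{(1)}=x_j\frac{F_j+\ii}{\sqrt2},\qquad\alpha_j^{(2)}=x_j\frac{F_j-\ii}{\sqrt2},
\]
and set all other $\alpha_k^{(\mu)}$ equal to zero. Then
\[
H_{jk}=x_j\bar x_k\Big(1+\varepsilon\sum_{r=1}^N\frac1{(r-E_j)(r-\bar E_k)}\Big).
\]
For $\varepsilon>0$ this is positive definite, because Cauchy matrices are invertible. For $\varepsilon=0$ the matrix $B$ has rank two, so $\tau_n=1+\sum H_{jk}K_{jk}<0$. The inequality $\tau_n<0$ persists for small $\varepsilon>0$.
\end{proof}

\section{One- and two-soliton solutions}\label{s4}

\subsection{Explicit formulas and the two-soliton threshold}

\textbf{One-soliton solution.} For $N=1$ and $I=\{1,\bar1\}$,
\begin{gather}
f_n=\theta(Z_n)+B_{1\bar1}\Delta_I\theta(Z_n+\cA_I),\qquad
g_n^{(\mu)}=\sum_{k=1,\bar1}\alpha_k^{(\mu)}\varphi_n(P_k)\theta(Z_n+\cA(P_k)),\nonumber\\
h_n^{(l)}=\theta(Z_n+\cA(Q_l))+B_{1\bar1}\Delta_I\,e(Q_l,P_1)e(Q_l,\bar P_1)\,\theta(Z_n+\cA_I+\cA(Q_l)).\label{one}
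\end{gather}
Here $\tau_n=1+\beta_{\{1\}}K_{11}$. If $\beta_{\{1\}}>0$ the solution is regular, and its bright components are $O(\operatorname{sech}\xi_1)$. The soliton travels with mean velocity $-\eta(P_1)/\kappa_1$ and shifts the phases of the background by $\cA(P_1)+\cA(\bar P_1)$. By \eqref{b1}, condition \eqref{P1} says exactly that each soliton is regular on its own.

Such solitons exist on every defocusing background with $L\ge1$. Indeed, \eqref{cb} gives
\[
K_{11}\Im E_1=|\Phi_1|^2-v\Re\big(\Phi_{1,+}\bar\Phi_{1,-}\big)+\frac12\sum_{l=1}^L\sigma_{m+l}\rho_l^2\big(|\Omega_n(P_1,Q_l)|^2+|\Omega_n(P_1,\iota Q_l)|^2\big).
\]
For $P_1$ near $Q_l$ the pole of $\Omega_n(P_1,\iota Q_l)$ dominates, so this has the sign of $\sigma_{m+l}$. The function $\kappa$ takes positive values arbitrarily near $Q_l$, since it is odd under $P\mapsto\iota\bar P$.

\medskip\noindent
\textbf{Two-soliton solution.} Let $d=0$ and assume \eqref{fund}. Put
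\[
k_{ij}=-\ii\frac{p_i-\bar p_j}{p_i\bar p_j-1},\qquad b=\sqrt{k_{11}k_{22}},\qquad\delta=\Big|\frac{p_1-p_2}{p_1p_2-1}\Big|,\qquad x_j=c_j\varphi_n(p_j).
\]
Then
\begin{gather}\label{two}
\tau_n=1+\sum_{i,j=1}^2H_{ij}k_{ij}x_i\bar x_j+b^2\delta^2|k_{12}|^2\det H\,|x_1x_2|^2 .
\end{gather}

\begin{Proposition}\label{thr}
For arbitrary $M$ and arbitrary signs, a two-soliton solution \eqref{two} with $H>0$ is regular if and only if
\begin{gather}\label{crit}
\sqrt{\det H}>|H_{12}|\,\frac{\delta(1-b^2)}{b(1+\delta^2)} .
\end{gather}
\end{Proposition}

\begin{proof}
The pair $(x_1,x_2)$ ranges over $(\C^*)^2$. For fixed $y=|x_1x_2|$ the minimum of \eqref{two} is
\[
1+2\big(b\sqrt{H_{11}H_{22}}-|H_{12}k_{12}|\big)y+b^2\delta^2|k_{12}|^2\det H\,y^2 .
\]
This is positive for all $y>0$ exactly when
\[
|H_{12}k_{12}|<b\sqrt{H_{11}H_{22}}+b\delta|k_{12}|\sqrt{\det H}.
\]
Lemma~\ref{add} with $r=4$ gives $|k_{12}|^2=(b^2+\delta^2)/(1+b^2\delta^2)$. Define angles in $(0,\pi/2]$ by $\tan\vartheta=\sqrt{\det H}/|H_{12}|$, $\tan\vartheta_1=b\delta$ and $\tan\vartheta_2=\delta/b$. The inequality becomes $\cos(\vartheta+\vartheta_1)<\cos\vartheta_2$, that is, $\vartheta>\vartheta_2-\vartheta_1$. This is \eqref{crit}.
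\end{proof}

As an example take $L=0$, $(\sigma_1,\sigma_2)=(1,-1)$, $p_1=2+\ii$ and $p_2=-2+\ii$, with polarizations $(1,0)$ and $(r,\sqrt{r^2-1})$, $r\ge1$. Then
\[
b=\tfrac12,\qquad\delta=\tfrac23,\qquad H_{11}=H_{22}=\tfrac58,\qquad\frac{\det H}{|H_{12}|^2}=\frac{10-r^2}{r^2},
\]
and the fraction on the right of \eqref{crit} is $9/13$. So $H>0$ for $r<\sqrt{10}$, whereas the solution is regular only for $r<13/5$. For $13/5\le r<\sqrt{10}$ the two solitons have opposite velocities and are regular as $t\to\pm\infty$ by Appendix~\ref{appA}. Nevertheless, for suitable phase constants a pole occurs at a finite time.

For $r=3$ all these inequalities are strict, so they survive the addition of a weak dark component. The sign condition stated in \cite[Section 3.2]{FO} for the two-bright-one-dark solution holds in that case. It is therefore not sufficient for two solitons.

\subsection{Two- and three-component equations}

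\begin{Corollary}
Let $M\le3$ and $1\le m<M$. Fix signs $\sigma_1,\dots,\sigma_M$ and a sign of $s$ that occurs for them. Condition \eqref{P} implies regularity for all $N$ and all plane waves with these signs if and only if they fall under {\rm(a)}, {\rm(b)} or {\rm(c)} of Theorem~\ref{reg}.
\end{Corollary}

\begin{proof}
We need a counterexample in each remaining case. If two bright signs differ, apply (d) with generic $p_1$, $p_2$ near the points of the example, where $|k_{12}|^2=5/8>b^2$.

Otherwise the bright signs equal $\sigma$, and so do at least two of $\sgn s,\sigma_{m+1},\dots,\sigma_M$. If $\sgn s\ne\sigma$, then $L=2$ and both dark signs equal $\sigma$. This forces $\sigma=-1$ and $s>0$, which is (b). So we may assume $\sgn s=\sigma_{m+1}=\sigma$. Take $a_1=\ii$ and $\rho_1>1$.

If $\sigma=-1$ and $L=2$, let $\rho_2\to0$. If $\sigma=1$, we are outside (a) only when $L=2$ and $\sigma_3=-1$; then take $\rho_2=\rho_1$ and let $a_2\to1$. In these limits, and also when $\sigma=-1$ and $L=1$,
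\[
E=\sigma\big(|s|\lambda-4\rho_1^2/\lambda\big)+\text{real constant},\qquad 0<|s|<\rho_1^2 .
\]
Choose $\lambda_j=\ii y_j$ with $y_j>0$, $y_1\ne y_2$ and $y_1y_2=4\rho_1^2/|s|$. Then $E_1=E_2$, $\sigma\Im E_j>0$ and $k_{jj}=2/y_j$, so $b^2=|s|/\rho_1^2<1$. Since $E'(\lambda_j)\ne0$, such a pair also exists for backgrounds near the limit. Take equal polarizations satisfying \eqref{fund} and move $p_2$ slightly. Then $H>0$ while $\det H$ is arbitrarily small, and \eqref{crit} fails.
\end{proof}

\section{Discussion and conclusion}\label{s5}

The Pfaffian bright-dark solution of \eqref{eq} has been extended to finite-gap backgrounds, and its nonsingularity has been decided for the focusing equation and for the defocusing equation below unit norm. Two remarks are in order.

First, part (d) of Theorem~\ref{reg} locates the difference between the lattice and the continuum. For the continuous equation on a plane wave, the role of $K$ is played by a positive definite Cauchy matrix, and positivity of $H$ is enough \cite{DMKM}. On the lattice $K$ can be indefinite. For two solitons this happens exactly when $b<1$, and then \eqref{crit} is an additional constraint.

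Second, several questions are not settled here. Outside the cases of Theorem~\ref{reg} and Proposition~\ref{thr}, we have a necessary condition and a sufficient one, but no exact criterion. Regularity refers to all phase constants, so a solution that is not regular may still be smooth for particular ones. We have assumed that the $E_k$ are distinct, which excludes composite breathers and multiple poles. It is also natural to ask whether every generic periodic solution of \eqref{eq} arises, up to a rotation of the components, from the backgrounds of Section~\ref{s2}.

\appendix

\section{Asymptotic analysis}\label{appA}

Assume \eqref{P}, and let the velocities $-\eta(P_j)/\kappa_j$ be distinct. For given $n$ and $t$, choose $k\in\{1,\dots,N\}$ with $|\xi_k|$ least, and put $J=\{j\ne k:\xi_j>0\}$. There is $\varepsilon>0$, independent of $n$ and $t$, with $|\xi_j|\ge\varepsilon|t|$ for all $j\ne k$. Along the $k$th soliton, $J$ consists of the faster solitons as $t\to-\infty$ and of the slower ones as $t\to+\infty$.

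\begin{Proposition}
As $t\to\pm\infty$, uniformly in $n$, the solution \eqref{sol} differs by $O(e^{-\varepsilon|t|})$ from the expression given by the one-soliton formulas \eqref{one} for $P_k$ after the substitutions
\begin{gather*}
Z_n\to Z_n+\cA_{\hat J},\qquad\varphi_n(P)\to\varphi_n(P)\prod_{j\in\hat J}e(P_j,P),\\
\alpha_i^{(\mu)}\to\frac{B^{(\mu)}_{\hat J\cup\{i\}}}{B_{\hat J}}\quad(i=k,\bar k),\qquad B_{k\bar k}\to\frac{B_{\hat J\cup\{k,\bar k\}}}{B_{\hat J}} .
\end{gather*}
\end{Proposition}

\begin{proof}
By Lemma~\ref{add}, $\Delta_I$ is alternating in the indices, as are $B_I$ and $B_I^{(\mu)}$. So we may list the indices in $\hat J$ first. Keep the terms with $\hat J\subset I\subset\hat J\cup\{k,\bar k\}$ and divide by $B_{\hat J}\Delta_{\hat J}$. This gives the stated expression.

By \eqref{size} and \eqref{sign}, the two terms kept in $\tau_n$ are positive, with sum at least a constant times $X=e^{\xi_{\hat J}}(1+e^{2\xi_k})$. The upper bound in \eqref{size} also holds for the terms of $g_n^{(\mu)}/\theta(Z_n)$ and $\varphi_n(Q_l)h_n^{(l)}/\theta(Z_n)$, because $\bar Q_l=\iota Q_l$ implies $\kappa(Q_l)=\eta(Q_l)=0$. Hence every term kept is $O(X)$, and every term discarded is $O(e^{-\varepsilon|t|}X)$.
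\end{proof}

\section{Existence of nonsingular backgrounds}\label{appB}

\begin{Proposition}\label{foc}
Assume {\rm(D1)} and {\rm(D2)}. Let $D=\bar D$ be an effective divisor, and let $\omega$ be a differential with divisor $D+\iota D-O_+-O_-$, residue $1$ at $O_+$, and $\res_{Q_l}E\omega>0$ for all $l$. Then $D=D_{Z_*}$ for a vector $Z_*$ that satisfies {\rm(D3)} and {\rm(D4)}.
\end{Proposition}

\begin{proof}
Let $\cL_{Z_*}$ be the class of $D$. It suffices to prove (D4). The Lie algebra of $\T_0$ contains $\cA(P)$ for $P$ on a real arc, so it spans $\C^d$ over $\C$. Hence $\theta\ne0$ on a dense open subset of $\T$.

Take a point $Z=Z_*+\sum_j(\cA(R_j)+\cA(\bar R_j))$ of this subset, with the $R_j$ different from $O_+$ and the poles of $E$. Such points are dense in $\T$. There is a function $F$ with divisor
\[
D_Z-D-\sum_j(\iota R_j+\iota\bar R_j-R_j-\bar R_j)
\]
and $F(O_+)=1$. This divisor is real, so $F(\bar P)=\overline{F(P)}$. Also $\omega_Z=F(P)F(\iota P)\omega$. Thus $\res_{Q_l}E\omega_Z=|F(Q_l)|^2\res_{Q_l}E\omega\ge0$, and the residue theorem gives $\res_{P_\infty}E\omega_Z\le-2$.

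Comparing divisors and residues shows that $\theta(Z)^2\omega_Z/\big(\theta(Z+\cA(P))\theta(Z-\cA(P))\big)$ does not depend on $Z$. By continuity we obtain, for $P=P_\infty$,
\begin{gather}\label{ineq}
|\theta(Z)|^2\le C_P\,|\theta(Z+\cA(P))\,\theta(Z-\cA(P))|\qquad\text{for all }Z\in\T .
\end{gather}
For large real $x$, the function $(xE-4)/(x-E)$ satisfies the same hypotheses as $E$, with $P_\infty$ replaced by the nearby point where $E=x$. So \eqref{ineq} holds for every real $P$ near $P_\infty$.

Suppose $\theta(Z)=0$ for some $Z\in\T$. Applying \eqref{ineq} at $Z+\cA(P)$ gives $\theta(Z+\cA(P))=0$. By iteration, $\theta(Z+\cA(R_1)+\dots+\cA(R_d))=0$ for real $R_j$ near $P_\infty$, and then for all $R_j$ by analyticity. These sums cover an open subset of $\C^d$. So $\theta\equiv0$, which is false.
\end{proof}

\begin{Proposition}
For every $d\ge0$, every $L\ge1$ and all signs $\sigma_{m+1},\dots,\sigma_M$, there are data satisfying {\rm(D1)--(D4)} with $v_n>0$.
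\end{Proposition}

\begin{proof}
Start from \eqref{g0} with $s>0$ and distinct $\gamma_l\in(-2,2)$. Let $G=\{|z|>1,\ \Im z>0\}$. Given two disjoint arcs that $E$ maps bijectively onto the same segment, we may cut along them and glue the edges crosswise. This adds a handle, and $E$ remains meromorphic.

Suppose first that some dark sign is $-1$. Then $\Im E$ changes sign in $G$, so $G$ contains $d$ disjoint short arcs on which $E$ is real and $E'\ne0$. Glue each to its complex conjugate, and do the same with their images under $\iota$. The result satisfies (D1) and (D2). Its real ovals are the real axis and $2d$ seams $C_j$, $\iota C_j$, which form a system of $\mathsf a$-cycles.

Let $\omega$ be the differential of the third kind with residues $\pm1$ at $O_\pm$ and zero periods on the seams. By uniqueness it is real and $\iota$-invariant. It has at least two zeros on each seam, and this accounts for all its $4d$ zeros. Form $D$ from one zero on each $C_j$ and the $\iota$-image of the other, and let $\cL_{Z_*}$ be its class.

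The parity of the degree of a real class on an oval is locally constant. So every $\cL_Z$ with $Z\in\T$ has odd degree on each seam. If $\theta(Z)=0$, this class would contain a real effective divisor through $O_+$. That divisor would have at least $2d+1$ points, which is impossible. Hence (D4) holds, and all zeros of $\omega_Z$ lie on the seams.

The quotient of $\omega_Z$ by $2dz/(z^2-1)$ is therefore real and nonzero on the real axis and the unit circle. It equals $1$ at $z=1$, so it is positive on both. Thus $\res_{Q_l}E\omega$ and $v_n=-\frac12\res_{P_\infty}E\omega_{Z_n}$ have the same signs as in genus zero.

Now let all dark signs be $1$. Then $\Im E>0$ in $G$, and $E$ takes each value in $(-2,2)$ at least twice on the upper unit semicircle. For each of $d$ such values choose two preimages, and glue the lifts through them of a short vertical segment centered at that value. Do the same with the $\iota$-images. Again (D1) and (D2) hold. The quadrant $G$ becomes a connected bordered surface, and $\Gamma$ is the union of its four reflected copies.

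Let $u$ be the bounded harmonic function on $G$ that equals $1$ on the real axis and $0$ on the rest of the boundary. By reflection, $\omega=-\pi\ii\,\partial u$ extends to a real $\iota$-invariant differential on $\Gamma$. Its only poles are simple ones at the corners $O_\pm$, with residues $\pm1$. By Hopf's lemma it has no zero on $\partial G$. So its zero divisor is $D+\iota D$ with $D=D^++\bar D^+$, where $D^+$ is the part in $G$.

Along the positively oriented boundary where $u=0$, the differential $\omega$ is negative and $E$ is increasing. Hence $\res_{Q_l}E\omega>0$, and Proposition~\ref{foc} applies. In this case $v_n\ge1$.
\end{proof}

\end{document}
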